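\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\G}{\mathbf{G}}
\newcommand{\Gbar}{\overline{\mathbf{G}}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Chi}{\mathcal{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\onto}{\twoheadrightarrow}
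\newcommand{\into}{\hookrightarrow}
\newcommand{\BB}{Bia{\l}ynicki-Birula}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Bia{\l}ynicki-Birula cells of smooth varieties]{Bia{\l}ynicki-Birula cells of smooth varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a reductive monoid with zero in positive characteristic whose unit group is not a torus, we prove that the \BB{} decomposition of every linearized projective scheme is also the decomposition of a smooth toric Fano variety. This answers the smoothness question of Jelisiejew and Sienkiewicz in the negative. We classify the Kempf monoids for which cells of smooth varieties are always affine bundles, and those for which the cells are arbitrary. For normal reductive monoids we recover the theorem of \BB{} at every fixed point whose tangent space has a good filtration.
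\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$. Our schemes are separated and of finite type over $k$, and all actions are on the left. Let $\Gbar$ be a geometrically integral affine monoid of positive dimension which has a zero, and let $\G$ be its unit group. Following~\cite{JS2}, we call $\Gbar$ a \emph{Kempf monoid} if some central one-parameter subgroup $\lambda$ of $\G_{\kbar}$ satisfies $\lim_{t\to 0}\lambda(t)=0$. This is automatic when $\G$ is reductive~\cite[Corollary~2.6]{JS2}, and we assume it throughout. The \emph{\BB{} decomposition} of a $\G$-scheme $X$ is the functor
\[
X^+(S)=\{\G\mbox{-equivariant morphisms }\varphi\colon \Gbar\times S\to X\},
\]
where $\G$ acts trivially on $S$. It comes with three maps:
\begin{itemize}
\item evaluation at $1\in\Gbar$, denoted by $i_X\colon X^+\to X$,
\item evaluation at $0\in\Gbar$, which is the \emph{limit map} $\pi_X\colon X^+\to X^{\G}$,
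\item the section $s_X\colon X^{\G}\to X^+$ of $\pi_X$ given by constant families.
\end{itemize}
Extending~\cite{Drinfeld, AHR, JS1}, Jelisiejew and Sienkiewicz~\cite[Theorem~1.1]{JS2} proved that $X^+$ is a scheme, affine and of finite type over $X^{\G}$. Its connected components are the \emph{cells} of $X$. They are $\Gbar$-schemes.

For smooth $X$, the use of the decomposition rests on a structure theorem. If $\G$ is linearly reductive, then
\begin{enumerate}[label=(\Roman*)]
\item\label{it:I} the fixed scheme $X^{\G}$ is smooth~\cite{Iversen, Fogarty},
\item\label{it:II} the limit map $\pi_X$ is a bundle of affine spaces~\cite{BB}, \cite[Theorem~1.5]{JS1}.
\end{enumerate}
In positive characteristic this covers only tori. Fogarty and Norman~\cite{FN} showed that~\ref{it:I} fails for all groups that are not linearly reductive. Whether~\ref{it:II} survives is the problem left open in~\cite{JS2}. There it is reduced to the smoothness of $\pi_X$, to which no counterexample was known. It is also remarked there that in the known counterexamples to~\ref{it:I} the reduced fixed locus appears to be smooth.

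Our main result says that for reductive groups other than tori, in positive characteristic, the decompositions of smooth varieties are as general as those of singular schemes.

\begin{theorem}\label{thm:main}
Suppose that $k$ has positive characteristic and that $\G$ is reductive and not a torus. Let $Y$ be a $\G$-stable closed subscheme of $\PP(V)$ for a representation $V$ (resp.~an affine $\G$-scheme). Then there exist a $\G$-action on a smooth toric Fano variety (resp.~on an affine space) $X$ and an equivariant closed immersion $Y\into X$ which induces isomorphisms
\[
Y^{\G}\simeq X^{\G}\qquad\mbox{and}\qquad Y^+\simeq X^+.
\]
\end{theorem}

Thus all cells of $Y$ are reproduced at once, with their scheme structures, $\Gbar$-actions and limit maps. Taking the trivial action, we see that every projective scheme is the fixed scheme of $\G$ on a smooth projective variety. We may also take for $Y$ the affine cone over any projective scheme, with $\Gbar$ acting through a nontrivial character. Then $X^{\G}$ is a reduced point and the only fiber of $\pi_X$ is $Y$. So the fibers of the limit map satisfy Murphy's law~\cite{Vakil} over $k$, even when~\ref{it:I} holds.

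The same questions have complete answers for all Kempf monoids, in every characteristic. We say that $\G$ is \emph{of product type} if $\G_{\kbar}$ is the direct product of a unipotent group and a linearly reductive group. In positive characteristic this means that $\G$ is nilpotent.

\begin{theorem}\label{thm:classification}
Let $\Gbar$ be a Kempf monoid over any field.
\begin{enumerate}
\item The map $\pi_X$ is smooth for all smooth $\G$-schemes $X$ if and only if $\G$ is linearly reductive. If $\G$ is not linearly reductive, then for every affine $\Gbar$-scheme $C$ there is a $\G$-action on an affine space $X$ with $X^+\simeq C\times P$, where $P$ is a $\Gbar$-representation.
\item The following are equivalent:
\begin{enumerate}
\item $\G$ is not of product type,
\item every affine $\Gbar$-scheme is isomorphic to $X^+$ for a $\G$-action on an affine space $X$,
\item every connected $\Gbar$-scheme with projective fixed scheme is isomorphic to a cell of a smooth projective $\G$-variety.
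\end{enumerate}
\end{enumerate}
\end{theorem}

All isomorphisms here are equivariant, and the ``if'' in (1) is already in~\cite{JS1}. A cell of a projective variety has projective fixed scheme, so (c) describes exactly which cells occur. It applies, for instance, to upper-triangular $n\times n$ matrices over $\mathbb{C}$ with $n\geq 2$.

These results show that a structure theorem needs a hypothesis on the action. A condition on the tangent space at the fixed point is enough. Let $\mm\subset k[\Gbar]$ be the ideal of $0$, with $\G$ acting by left translations. For reductive $\G$, a \emph{good filtration} is one whose quotients are dual Weyl modules $\nabla(\mu)$.

\begin{theorem}\label{thm:smooth}
Let $k$ be algebraically closed and let $x$ be a fixed $k$-point of a smooth $\G$-scheme $X$.
\begin{enumerate}
\item If $H^1(\G, T_xX\otimes\mm)=0$, then $\pi_X$ is a bundle of affine spaces over a neighbourhood of $x$.
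\item If $\Gbar$ is normal, $\G$ is reductive and $T_xX$ has a good filtration, then both~\ref{it:I} and~\ref{it:II} hold near $x$.
\end{enumerate}
\end{theorem}

Part (1) has a converse, Proposition~\ref{prop:converse}. Part (2) gives~\ref{it:I} and~\ref{it:II} for all smooth $X\subset\PP(V)$ as soon as the dominant weights of $V$ lie in the closed lowest alcove, and this bound is optimal for $2\times 2$ matrices; see Corollary~\ref{cor:alcove}. No bound on the characteristic in terms of the monoid and $\dim X$ can replace it. Indeed, Example~\ref{ex:fourfold} gives, in each characteristic $p\geq 5$, an action of $\mathrm{GL}_2$ on $\Aff^4$ with a reduced fixed point and with
\[
(\Aff^4)^+=\Spec k[a,b]/(a,b)^{p-2}.
\]

The proof of Theorem~\ref{thm:main} has two ingredients.
\begin{itemize}
\item Every representation $M$ is a quotient of a representation $E$ with $E^+=0$. The reason is that the central subgroup $\lambda$ allows only finitely many simple $\Gbar$-representations of each weight, while Frobenius twists supply infinitely many simple modules of weight zero with nonzero $H^1$.
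\item If $Y$ is the zero scheme of an equivariant polynomial map $V\to M$, then $X=V\times_M E$ is smooth, because $E\to M$ is surjective. Passing to $X^+$ replaces $E$ by zero, which imposes the equations of $Y$ again.
\end{itemize}
The idea of producing badly behaved fixed schemes from a nonsplit extension is classical, see~\cite{FN} and compare~\cite{KR}. What is new here is the first ingredient, which controls all of $X^+$. For normal reductive monoids the functor $V\mapsto V^+$ on representations is Donkin's truncation functor~\cite{Donkin, Doty}. The proof of Theorem~\ref{thm:smooth} adapts the usual deformation-theoretic proof of~\ref{it:I}, for which see e.g.~\cite{Romagny}. Smoothness results of a different kind, for fixed points of certain non-reductive groups in characteristic zero, are due to Hamilton~\cite{Hamilton}.

\section{Monoids and their representations}

The group $\G$ is smooth, affine, connected, and dense in $\Gbar$. A \emph{$\G$-module} is always rational, and a \emph{representation} is a finite dimensional $\G$-module. We regard a representation $V$ as the affine space $\Spec\Sym(V^\vee)$, and $\PP(V)$ is the space of lines in $V$. A character and the corresponding one-dimensional representation are denoted by the same letter. A representation is a \emph{$\Gbar$-representation} if the action extends to $\Gbar$. By density of $\G$, this property passes to subrepresentations and quotients.

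\subsection{Kempf monoids}\label{ssec:kempf}

We fix $\lambda$ as in the introduction and call its weights \emph{Kempf weights}. The weight $n$ part of a representation $V$ of $\G_{\kbar}$ is a subrepresentation, denoted by $V_n$.

The maximal central torus of $\G_{\kbar}$ is a Galois-stable subtorus of any maximal torus defined over $k$. Hence it descends to a central torus $Z\subset\G$, and $\lambda$ factors through $Z_{\kbar}$.

We also fix a character $\delta$ of $\G$ which extends to $\Gbar$ and has positive Kempf weight. The determinant of a faithful representation of $\Gbar$ will do: the Kempf weights of such a representation are non-negative, and they are not all zero because $0\neq 1$ in $\Gbar$.

\begin{lemma}\label{lem:formal}
Let $X$ be a $\G$-scheme.
\begin{enumerate}
\item The functor $X\mapsto X^+$ commutes with fiber products and with extensions of the base field.
\item The map $i_X$ is a monomorphism. Every $\G$-equivariant map $u\colon C\to X$ from a $\Gbar$-scheme factors through it. In particular $C^+=C$.
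\item If $X^\circ\subset X$ is open and $\G$-stable, then $(X^\circ)^+=\pi_X^{-1}\big((X^\circ)^{\G}\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate from the definition. For (2), the restriction of a family $\varphi$ to $1\times S$ determines it on $\G\times S$, which is schematically dense in $\Gbar\times S$; as $X$ is separated, it determines $\varphi$. The factorization of $u$ is given by the family $(g,c)\mapsto u(gc)$. Part (3) is~\cite[Lemma~2.11]{JS2}. It holds because, by the existence of $\lambda$, every nonempty closed $\G$-stable subset of $\Gbar\times S$ meets $0\times S$.
\end{proof}

The monoid acts on $X^+$ by $(h\varphi)(g,s)=\varphi(gh,s)$, and $i_X$ is $\G$-equivariant. Since $i_X$ is a monomorphism, $s_X$ identifies $X^{\G}$ with $(X^+)^{\G}$. By density, a $\G$-equivariant map between $\Gbar$-schemes is $\Gbar$-equivariant.

\subsection{The decomposition of a representation}

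Put $A=k[\Gbar]\subset k[\G]$.

\begin{lemma}\label{lem:dual}
Let $B$ be the coordinate ring of an affine $\Gbar$-scheme and let $F$ be a finite dimensional subquotient of the $\G$-module $B$. Then $F^\vee$ is a $\Gbar$-representation.
\end{lemma}
\begin{proof}
The module $F$ is a quotient of a finite dimensional submodule of $B$, so we may assume that $F\subset B$. The coaction maps $F$ into $(A\otimes B)\cap(k[\G]\otimes F)=A\otimes F$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:linear}
For a representation $V$, the scheme $V^+$ is the largest subrepresentation of $V$ which is a $\Gbar$-representation.
\end{lemma}
\begin{proof}
For a $k$-algebra $R$, the set $V^+(R)$ consists of those $v\in V\otimes R$ whose orbit map, an element of $V\otimes k[\G]\otimes R$, lies in $V\otimes A\otimes R$. Hence $V^+$ is the kernel of the linear map $V\to V\otimes(k[\G]/A)$. It is a $\G$-stable subspace on which the action extends to $\Gbar$, and it contains every other such subspace by Lemma~\ref{lem:formal}(2).
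\end{proof}

Now let $k=\kbar$. The action of $\lambda$ extends to $\Aff^1$, so it gives a grading
\[
A=\bigoplus_{n\geq 0}A^{n},\qquad A^{n}=\{a\in A\ |\ a(\lambda(t)g)=t^na(g)\}.
\]
An element $a\in A^0$ satisfies $a(g)=a(0)$, so $A^0=k$ and $\mm=\bigoplus_{n>0}A^n$. As $A$ is finitely generated, every $A^n$ is finite dimensional. It is $\G$-stable because $\lambda$ is central. By Lemma~\ref{lem:dual},
\[
P_n:=(A^n)^\vee
\]
is a $\Gbar$-representation.

\begin{lemma}\label{lem:generators}
Let $k=\kbar$. For every representation $V$ we have $V^+=\bigoplus_{n\geq 0}(V^+)_n$ and there are natural isomorphisms $\Hom_{\G}(P_n,V)\simeq (V^+)_n$. In particular, $P_n$ is projective in the category of $\Gbar$-representations.
\end{lemma}
\begin{proof}
The space $(V\otimes A)^{\G}$ of equivariant maps $\Gbar\to V$ is identified with $V^+$ by evaluation at $1$. Under this identification $\Hom_{\G}(P_n,V)=(V\otimes A^n)^{\G}$ corresponds to the vectors of Kempf weight $n$. On $\Gbar$-representations we obtain the exact functor $V\mapsto V_n$.
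\end{proof}

\subsection{Covers without $\Gbar$-subrepresentations}

We start by covering the trivial representation.

\begin{lemma}\label{lem:socles}
Let $k=\kbar$ and suppose that $\G$ is not of product type. Then there are infinitely many pairwise non-isomorphic simple representations $D$ such that $D$ is the socle of a representation $Q_D$ admitting a surjection $Q_D\onto k$.
\end{lemma}
\begin{proof}
\emph{Case 1: $k$ has characteristic $p>0$ and $\G$ is not solvable.} The quotient $H$ of $\G$ by its radical is a nontrivial semisimple group. By Nagata's theorem~\cite{Nagata}, a smooth connected linearly reductive group in characteristic $p$ is a torus, so $H$ is not linearly reductive. Hence $H^1(H,D)\neq0$ for some representation $D$ of $H$, and by d\'evissage we may take $D$ simple. It is nontrivial, since $H^1(H,k)=\Hom(H,\mathbb{G}_a)=0$. The middle term of a nonsplit extension
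\[
0\to D\to Q\to k\to 0
\]
has socle $D$. Consider the Frobenius twists $Q^{(r)}$, obtained by raising the matrix coefficients to the power $p^r$. As $k$ is algebraically closed and $H$ is smooth, the subrepresentations of $Q^{(r)}$ are exactly the twists of those of $Q$. So $Q^{(r)}$ has socle $D^{(r)}$ and surjects onto $k$. The maximal tori generate $H$, so $D$ has a nonzero weight. Twisting multiplies weights by $p^r$, and therefore the $D^{(r)}$ are pairwise non-isomorphic.

\emph{Case 2: $k$ has characteristic zero or $\G$ is solvable.} Then $\G=U\rtimes L$, where $U$ is the unipotent radical and $L$ is connected and linearly reductive. In characteristic zero this is Mostow's theorem~\cite{Mostow}, and for solvable $\G$ we take a maximal torus as $L$. By assumption $L$ does not centralize $U$. Thus $L$ acts nontrivially on the domain $k[\G/L]\simeq k[U]$, which therefore contains a highest weight vector for $L$ of nonzero weight. The powers of this vector show that infinitely many simple $L$-modules occur in $k[\G/L]$.

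Let $D$ be the dual of one of them, with $U$ acting trivially, and put $I=k[\G/L]\otimes D$. Then $I^U=D$, so every nonzero submodule of $I$ has socle $D$. By the choice of $D$, there is a nonzero $L$-fixed vector in $I$. Let $Q_D$ be the representation it generates. A simple quotient of $Q_D$ has trivial $U$-action and is generated by an $L$-fixed vector, so it is the trivial representation.
\end{proof}

We return to an arbitrary field $k$.

\begin{lemma}\label{lem:trivialCover}
Suppose that $\G$ is not linearly reductive and let $F$ be a representation of $\G_{\kbar}$. Then there is a surjection of $\G$-representations $\eta\colon Q\onto k$ such that $Z$ acts trivially on $Q$ and $\eta_{\kbar}\circ\psi=0$ for every equivariant map $\psi\colon F\to Q_{\kbar}$. If $\G$ is not of product type, then $Q$ can be chosen so that every such $\psi$ is zero.
\end{lemma}
\begin{proof}
The condition on $Z$ may be ignored: since $Z$ is central and linearly reductive, we can replace $Q$ by $Q^Z$ at the end.

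Let first $k=\kbar$. If $\G$ is not of product type, take $Q=Q_D$ from Lemma~\ref{lem:socles}, where $D$ is not a composition factor of $F$. The image of a nonzero $\psi$ would contain $D$, so $\psi=0$. Otherwise $\G=U\times L$ with $U$ unipotent of positive dimension. Choose a finite dimensional submodule $W$ of the regular module $k[U]$ with $\dim W>\dim F$. Every nonzero submodule of $W$ contains the constants. Dually, every proper submodule of $Q=W^\vee$ lies in the kernel of the restriction to constants $\eta\colon Q\to k$. No map $\psi\colon F\to Q$ is surjective, so $\eta\circ\psi=0$.

Now let $k$ be arbitrary. The representation $F$ has a model over a finite extension of $k$. Let $F_0$ be this model, viewed as a representation of $\G$ over $k$. Then $F$ is a quotient of $(F_0)_{\kbar}$, so we may assume that $F=(F_0)_{\kbar}$. The surjection constructed over $\kbar$ has a model $\eta'\colon Q'\to k'$ over a finite extension $k'$ of $k$. Let $Q$ be $Q'$ viewed as a representation over $k$, and let $\eta$ be the composition of $\eta'$ with a nonzero linear form $k'\to k$. We have $\Hom_{\G}(F_0,Q)=\Hom_{\G_{k'}}((F_0)_{k'},Q')$, and these spaces commute with field extensions. So $(Q,\eta)$ has the required properties.
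\end{proof}

\begin{proposition}[covers]\label{prop:covers}
Let $M$ be a representation of $\G$.
\begin{enumerate}
\item If $\G$ is not linearly reductive, there is a surjection of representations $\eps\colon E\onto M$ with $\eps(E^+)=0$.
\item If $\G$ is not of product type and $\Chi$ is a finite set of characters of $\G_{\kbar}$, there is a surjection $\eps\colon E\onto M$ with $(E_{\kbar}\otimes\chi)^+=0$ for all $\chi\in\Chi$. If moreover $\G$ is reductive, we can also arrange that $E_{\kbar}$ has no one-dimensional subrepresentation.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (1) let $\Chi$ consist of the trivial character. In both cases put
\[
F=\bigoplus_{\chi\in\Chi}\ \bigoplus_{n}P_n\otimes(M_{\kbar}\otimes\chi)^\vee,
\]
where $n$ runs over the non-negative Kempf weights of $M_{\kbar}\otimes\chi$. This is a finite dimensional representation of $\G_{\kbar}$. Take $(Q,\eta)$ from Lemma~\ref{lem:trivialCover} and let $E=M\otimes Q$ and $\eps=\mathrm{id}\otimes\eta$. Since $Z$ acts trivially on $Q$, the Kempf weights of $E_{\kbar}\otimes\chi$ are those of $M_{\kbar}\otimes\chi$. For such a weight $n\geq 0$, Lemma~\ref{lem:generators} gives
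\[
\big((E_{\kbar}\otimes\chi)^+\big)_n\simeq\Hom_{\G_{\kbar}}\big(P_n\otimes(M_{\kbar}\otimes\chi)^\vee,\ Q_{\kbar}\big),
\]
and $\eps$ acts on the right hand side by composition with $\eta$. This proves (1) and the first claim of (2).

If $\G$ is reductive, a character of $\G_{\kbar}$ is determined by its restriction to $Z_{\kbar}$. So only finitely many characters $\theta$ restrict to a weight of $Z_{\kbar}$ in $M_{\kbar}$, and only these can embed in $E_{\kbar}$. Adding the summands $\theta\otimes M_{\kbar}^\vee$ to $F$ excludes them too.
\end{proof}

\section{Smooth varieties with prescribed cells}

\subsection{Affine schemes}

\begin{proposition}\label{prop:affine}
Suppose that $\G$ is not linearly reductive and let $Y$ be an affine $\G$-scheme. Then there exist a $\G$-action on an affine space $X$, a $\Gbar$-representation $P$, and an equivariant closed immersion $Y\times P\into X$ which induces isomorphisms
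\[
Y^+\times P\simeq X^+\qquad\mbox{and}\qquad Y^{\G}\times P^{\G}\simeq X^{\G}.
\]
If $\G$ is not of product type, we can take $P=0$.
\end{proposition}
\begin{proof}
Embed $Y$ equivariantly as a closed subscheme of a representation $V$. Choose a finite dimensional submodule $M^\vee\subset\Sym(V^\vee)$ generating the ideal of $Y$. It defines an equivariant morphism $f\colon V\to M$ with $Y=f^{-1}(0)$. Take $\eps\colon E\onto M$ with $\eps(E^+)=0$, as in Proposition~\ref{prop:covers}, and put $P=E^+$. If $\G$ is not of product type, we may take $E^+=0$. Let
\begin{equation}\label{eq:X}
X=V\times_ME=\{(v,e)\in V\times E\ |\ \eps(e)=f(v)\}.
\end{equation}
A linear splitting of $\eps$, which need not be equivariant, identifies the scheme $X$ with the affine space $V\times\ker\eps$. Clearly $X$ contains $Y\times P$. The map $E^+\to M^+$ is zero, so Lemma~\ref{lem:formal}(1) gives
\[
X^+=V^+\times_{M^+}E^+=(V^+\times_{M^+}0)\times E^+=Y^+\times P.
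\]
Taking fixed points of both sides gives the second isomorphism.
\end{proof}

\begin{example}[a non-reduced cell in dimension four]\label{ex:fourfold}
Let $k$ have characteristic $p\geq5$, let $\Gbar$ be the monoid of $2\times2$ matrices, and let $V$ be the standard representation with basis $x,y$. By Euler's formula, the differential $\Sym^pV\to\Sym^{p-1}V\otimes V$ takes values in the kernel of multiplication, which is $\Sym^{p-2}V\otimes\det$. The kernel of the differential is spanned by $x^p$ and $y^p$. Counting dimensions, we obtain a surjection
\[
\eps\colon E=\Sym^pV\otimes{\det}^{-1}\onto M=\Sym^{p-2}V.
\]
A nonzero subrepresentation of $E$ contains a nonzero vector fixed by the upper unitriangular matrices, so it contains $x^p$. The matrix $\mathrm{diag}(1,t)$ acts on this vector of $E$ by $t^{-1}$. Hence $E^+=0$.

Let $f(v)=v^{p-2}$ and define $X\simeq\Aff^4$ by~\eqref{eq:X}. The coordinates of $f(ax+by)$ are nonzero multiples of the monomials of degree $p-2$ in $a,b$. Since $V^+=V$, we get
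\[
X^+=f^{-1}(0)=\Spec k[a,b]/(a,b)^{p-2},\qquad X^{\G}=\Spec k.
\]
So $\pi_X$ is not smooth, although $X^{\G}$ is smooth and the tangent representation $V\oplus\ker\eps$ at the fixed point is semisimple.
\end{example}

\subsection{Projective schemes}

For projective $Y$ the equations are sections of a line bundle. We twist~\eqref{eq:X} by this bundle and compactify the fibers.

\begin{proposition}\label{prop:projective}
Suppose that $\G$ is not of product type and let $Y\subset\PP(V)$ be a $\G$-stable closed subscheme. Then there exist a $\G$-action on a smooth toric Fano variety $X$ and an equivariant closed immersion $Y\into X$ such that $Y^{\G}\to X^{\G}$ and $Y^+\to X^+$ are open and closed immersions. If $\G$ is reductive, we can arrange that both are isomorphisms.
\end{proposition}
\begin{proof}
\emph{Step 1: construction.} Choose $d\geq1$ such that $Y$ is cut out by forms of degree $d$. Adding trivial summands to $V$ preserves this property, so we may assume that $\dim V>d$. Let $M^\vee\subset\Sym^d(V^\vee)$ be the space of forms of degree $d$ vanishing on $Y$. The tautological section $f$ of $M\otimes\OO(d)$ on $\PP(V)$ is invariant, and its zero scheme is $Y$.

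Let $\Chi$ be the finite set of characters $\theta^{-d}$, where $\theta$ is a one-dimensional subrepresentation of $V_{\kbar}$. These are the fibers of $\OO(d)$ at the fixed points of $\PP(V_{\kbar})$. Take $\eps\colon E\onto M$ as in Proposition~\ref{prop:covers}(2) and let $W=\ker\eps$. Let $\EE$ be the kernel of the equivariant surjection
\[
\OO\oplus(E\otimes\OO(d))\to M\otimes\OO(d),\qquad (t,e)\mapsto\eps(e)-tf,
\]
and let $X=\PP(\EE)\to\PP(V)$ be the bundle of lines in $\EE$. This is a smooth projective $\G$-variety.

Let $X^\circ\subset X$ be the $\G$-stable open subset where $t\neq0$. A morphism $S\to X^\circ$ is a pair $(a,e)$ with
\[
a\colon S\to\PP(V),\qquad e\in E\otimes H^0(S,a^*\OO(d)),\qquad \eps(e)=a^*f.
\]
The condition $e=0$ defines a copy of $Y$ in $X^\circ$. It is closed in $X$ because $Y$ is projective. The complement of $X^\circ$ is $\PP(V)\times\PP(W)$ with the diagonal action.

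\emph{Step 2: $X$ is toric and Fano.} A linear splitting of $\eps$ gives a non-equivariant isomorphism $\EE\simeq\OO\oplus\OO(d)^{\oplus w}$, where $w=\dim W$. So $X$ is toric. Let $h$ be the pullback of the hyperplane class of $\PP(V)$ and let $\xi=c_1(\OO_{\PP(\EE)}(1))$. The bundle $\EE^\vee(d)$ is globally generated, so $\xi+dh$ and $h$ embed $X$ in a product of projective spaces. Therefore
\[
-K_X=(w+1)\xi+(dw+\dim V)h=(w+1)(\xi+dh)+(\dim V-d)h
\]
is ample.

\emph{Step 3: $Y^+=(X^\circ)^+$.} We may assume that $k=\kbar$. The map $Y^+\to(X^\circ)^+$ is a monomorphism of schemes of finite type. It suffices to show that it is surjective on $R$-points for every finite local $k$-algebra $R$, since it is then a surjective \'etale monomorphism. So let $B=A\otimes R$ and let $(a,e)\colon\Spec B\to X^\circ$ be equivariant. We have to prove that $e=0$.

The module $\Lambda=H^0(\Spec B,a^*\OO(d))$ is an invertible $B$-module with a compatible $\G$-action, and $e\in(E\otimes\Lambda)^{\G}$. Let $\nn\subset B$ be the maximal ideal generated by $\mm$ and the maximal ideal $\mm_R$ of $R$. It defines a fixed point, so $\Lambda/\nn\Lambda$ is a character $\chi\in\Chi$. As $\Lambda$ is invertible, we have $\nn^j\Lambda/\nn^{j+1}\Lambda\simeq(\nn^j/\nn^{j+1})\otimes\chi$ for all $j\geq0$. Hence
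\[
\big(E\otimes\nn^j\Lambda/\nn^{j+1}\Lambda\big)^{\G}=\Hom_{\G}\big((\nn^j/\nn^{j+1})^\vee,\ E\otimes\chi\big).
\]
The right hand side vanishes, because $(\nn^j/\nn^{j+1})^\vee$ is a $\Gbar$-representation by Lemma~\ref{lem:dual}, while $(E\otimes\chi)^+=0$. By induction, $e\in E\otimes\nn^j\Lambda$ for all $j$. If $\mm_R^c=0$, then $\nn^j\subset\bigoplus_{n>j-c}A^n\otimes R$, so $\bigcap_j\nn^j=0$. Since $\Lambda$ is a direct summand of a free $B$-module, also $\bigcap_j\nn^j\Lambda=0$. Thus $e=0$.

\emph{Step 4: conclusion.} Taking fixed points in Step 3 gives $Y^{\G}=(X^\circ)^{\G}$. So the closed subscheme $Y^{\G}\subset X^{\G}$ is also open. By Step 3 and Lemma~\ref{lem:formal}(3), the scheme $Y^+=\pi_X^{-1}(Y^{\G})$ is open and closed in $X^+$. If $\G$ is reductive, we choose $E$ so that $E_{\kbar}$ has no one-dimensional subrepresentation. Then $\PP(W)$ has no fixed points, so $X^{\G}\subset X^\circ$. Hence $Y^{\G}=X^{\G}$ and $Y^+=X^+$.
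\end{proof}

\section{Smoothness of the limit map}

\subsection{Equivariant lifting}

In this subsection $k$ is algebraically closed, $X$ is a smooth $\G$-scheme, $x\in X(k)$ is a fixed point, and $T=T_xX$.

\begin{lemma}[lifting]\label{lem:lifting}
Let $B\neq 0$ be a $\G$-algebra and let $\fb\subset\fa\subset B$ be $\G$-stable ideals such that $\fa$ is nilpotent and $\fa\fb=0$. Let $\varphi\colon\Spec B/\fb\to X$ be an equivariant map whose restriction to $\Spec B/\fa$ is constant with value $x$. If $H^1(\G,T\otimes\fb)=0$, then $\varphi$ extends to an equivariant map $\Spec B\to X$.
\end{lemma}
\begin{proof}
Choose $n\geq2$ with $\fa^n=0$ and consider the finite dimensional $\G$-algebra $O=\OO_{X,x}/\mm_x^n$. The extensions of $\varphi$, equivariant or not, correspond to algebra homomorphisms $O\to B$ lifting the given map $O\to B/\fb$. The set $\Sigma$ of these lifts is nonempty, since $X$ is smooth and $\fb^2=0$. It is a torsor under $\Der_k(O,\fb)$, which equals $T\otimes\fb$ because $\fa\fb=0$.

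Thus $\Sigma$ is an affine subspace of the $\G$-module $\Hom_k(O,B)$. It is stable under $\G(k)$ and does not contain zero. As $\G(k)$ is schematically dense in $\G$, the linear span of $\Sigma$ is a submodule, and it is an extension of $k$ by $T\otimes\fb$. By assumption this extension splits, so $\Sigma$ has a fixed element.
\end{proof}

\begin{proposition}\label{prop:criterion}
If $H^1(\G,T\otimes\mm)=0$, then $\pi_X$ is smooth at $s_X(x)$. If $H^1(\G,T)=0$, then $X^{\G}$ is smooth at $x$.
\end{proposition}
\begin{proof}
We use the infinitesimal criterion~\cite[Tag~02HX]{Stacks}. Let $R'\onto R$ be a surjection of finite local $k$-algebras whose kernel $I$ is annihilated by $\mm_{R'}$. Suppose we are given an $R$-point $\varphi$ of $X^+$ centered at $s_X(x)$ and an $R'$-point $y$ of $X^{\G}$ lifting $\pi_X(\varphi)$. Put
\[
B=A\otimes R',\qquad \fa=A\otimes\mm_{R'},\qquad \fb=\mm\otimes I.
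\]
Since $A=k\oplus\mm$, we have $B/\fb=(A\otimes R)\times_RR'$. Both $\varphi$ and $y$ factor through an infinitesimal neighbourhood of $x$, so they glue to an equivariant map $\Spec B/\fb\to X$, which is constant modulo $\fa$. The module $\fb$ is a direct sum of copies of $\mm$. Lemma~\ref{lem:lifting} therefore gives an $R'$-point of $X^+$ lifting both $\varphi$ and $y$. This proves the first claim. For the second, apply Lemma~\ref{lem:lifting} to $B=R'$, $\fa=\mm_{R'}$ and $\fb=I$, with the trivial action.
\end{proof}

The lifting lemma also restricts the cells for groups of product type. For $r\geq1$, let $C_r=\Spec k[t]/t^r$ be the thickening of the origin in the one-dimensional representation $\delta$ from Subsection~\ref{ssec:kempf}. It is a $\Gbar$-scheme, defined over any base field, and $C_r^{\G}=\Spec k$.

\begin{proposition}\label{prop:obstruction}
If $\G$ is of product type, then $C_2$ is not a cell of a smooth $\G$-scheme.
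\end{proposition}
\begin{proof}
Write $\G=U\times L$ with $U$ unipotent and $L$ linearly reductive. Suppose that $C_2$ is the cell of $X$ through $s_X(x)$. The first order neighbourhood of the origin in $T^+$ is a $\Gbar$-scheme which embeds equivariantly in $X$. By Lemma~\ref{lem:formal}(2) this embedding factors through $C_2$. So $T^+$ is contained in the tangent space $\delta$ of $C_2$.

The character $\delta^2$ is a $\Gbar$-representation different from $\delta$, so it does not embed in $T$. In other words, the $U$-module $(T\otimes\delta^{-2})^L$ has no nonzero fixed vector. It is therefore zero, and
\[
H^1(\G,T\otimes\delta^{-2})=H^1\big(U,(T\otimes\delta^{-2})^L\big)=0.
\]
Apply Lemma~\ref{lem:lifting} to $B=k[t]/t^3$, $\fa=(t)$ and $\fb=(t^2)\simeq\delta^{-2}$. The map $C_2\to X$ extends equivariantly to $C_3$, and by Lemma~\ref{lem:formal}(2) the extension factors through $C_2$. We obtain a retraction $C_3\to C_2$. No such retraction exists, since $(t+ct^2)^2\neq0$ in $k[t]/t^3$ for all $c\in k$.
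\end{proof}

\subsection{Main proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A reductive group of product type is linearly reductive, hence a torus by Nagata's theorem. So $\G$ is not of product type, and the theorem follows from Propositions~\ref{prop:projective} and~\ref{prop:affine}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
(1) If $\G$ is linearly reductive, then $\pi_X$ is smooth by~\ref{it:II}. Otherwise we apply Proposition~\ref{prop:affine} to $Y=C$, which satisfies $C^+=C$, and obtain $X^+\simeq C\times P$. For $C=C_2$ the fiber of $\pi_X$ over the origin is the product of $C_2$ and an affine space, so $\pi_X$ is not smooth.

(2) The scheme $C_2$ is affine and connected, and its fixed scheme is a point. So each of (b) and (c) implies (a), by Proposition~\ref{prop:obstruction} applied over $\kbar$. Proposition~\ref{prop:affine} shows that (a) implies (b).

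Assume (a) and let $C$ be as in (c). Since $C=C^+$, the $\G$-invariant map $\pi_C\colon C\to C^{\G}$ is affine by~\cite[Theorem~1.1]{JS2}. The pullback of an ample line bundle on $C^{\G}$ is thus an ample $\G$-linearized line bundle on $C$. A large enough finite dimensional $\G$-stable space of sections of a high power of it gives an equivariant immersion $C\to\PP(V)$. Let $Y$ be the schematic closure of $C$. Then $C^{\G}$ is open in $Y^{\G}$, and it is closed because it is projective. By Lemma~\ref{lem:formal}(3), the scheme $C=\pi_Y^{-1}(C^{\G})$ is open and closed in $Y^+$. By Proposition~\ref{prop:projective}, $Y^+$ is open and closed in $X^+$ for a smooth projective $X$. As $C$ is connected, it is a cell of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
If $\pi_X$ is smooth at $s_X(x)$, then it is a bundle of affine spaces over a neighbourhood of $x$ by~\cite[Proposition~1.2]{JS2}. So (1) follows from Proposition~\ref{prop:criterion}.

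For (2) we may assume that the characteristic is positive, and we use two known facts. First, the coordinate ring $A$ of a normal reductive monoid has an ascending good filtration as a $\G\times\G$-module, hence also as a $\G$-module~\cite[Theorem~6.2.13]{BK}; see also~\cite{Doty, Rittatore}. Second, $H^i(\G,\nabla(\mu)\otimes\nabla(\nu))=0$ for all $i>0$ and all dominant weights $\mu,\nu$~\cite[II.4.13]{Jantzen}. Cohomology commutes with filtered unions, so
\[
H^1(\G,T_xX)\oplus H^1(\G,T_xX\otimes\mm)=H^1(\G,T_xX\otimes A)=0.
\]
Now~\ref{it:I} follows from Proposition~\ref{prop:criterion} and~\ref{it:II} follows from (1).
\end{proof}

\subsection{Sharpness}

We again assume that $k$ is algebraically closed. The hypothesis of Theorem~\ref{thm:smooth}(1) is necessary in the following sense.

\begin{proposition}\label{prop:converse}
Let $N$ be a representation. Consider the conditions
\begin{enumerate}[label=(\alph*)]
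\item $H^1(\G,N\otimes\mm)=0$,
\item $\pi_X$ is smooth at $s_X(x)$ whenever $x$ is a fixed point of a smooth $\G$-scheme $X$ and $T_xX$ is the direct sum of $N$ and a $\Gbar$-representation.
\end{enumerate}
Then (b) implies (a). If $\Gbar$ is normal and $\G$ is reductive, the two conditions are equivalent.
\end{proposition}
\begin{proof}
We have $H^1(\G,N\otimes\mm)=\bigoplus_{n>0}\Ext^1_{\G}(P_n,N)$. If (a) fails, there is a nonsplit extension
\[
0\to N\to E\xrightarrow{\ \eps\ }P_n\to0
\]
with $n>0$. Then $\eps(E^+)\neq P_n$, as otherwise Lemma~\ref{lem:generators} would give a splitting. Let $\G$ act trivially on $\Aff^1$ and put
\[
X=\{(t,v,e)\in\Aff^1\times P_n\times E\ |\ \eps(e)=tv\}.
\]
This is an affine space, and its tangent space at the origin is $k\oplus P_n\oplus N$. The scheme $X^+$ is given by the same equation with $e\in E^+$. Let $E'=\bigoplus_{j>0}(E^+)_j$. The fiber of $\pi_X$ over $(t,0,0)$ is the vector space $\{(v,e)\in P_n\times E'\ |\ \eps(e)=tv\}$. Its dimension is $\dim E'$ for $t\neq0$, and for $t=0$ it is
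\[
\dim P_n+\dim E'-\dim\eps(E')>\dim E'.
\]
So the relative dimension of $\pi_X$ is not locally constant at the origin, and (b) fails.

Now let $\Gbar$ be normal and $\G$ reductive. By~\cite[Lemma~2.14]{JS2}, a representation extends to $\Gbar$ if and only if its restriction to a maximal torus extends to the closure of that torus. Hence $\Gbar$-representations are closed under extensions, and Lemma~\ref{lem:generators} gives $\Ext^1_{\G}(P_n,P)=0$ for every $\Gbar$-representation $P$. So (a) for $N$ implies (a) for $N\oplus P$, and (b) follows from Proposition~\ref{prop:criterion}.
\end{proof}

Finally, we make Theorem~\ref{thm:smooth}(2) numerical. For reductive $\G$ fix a maximal torus and a system of positive roots, and let $\rho$ be their half-sum.

\begin{corollary}\label{cor:alcove}
Let $k$ have characteristic $p>0$, let $\Gbar$ be normal and let $\G$ be reductive. Let $V$ be a representation whose dominant weights $\mu$ satisfy $\langle\mu+\rho,\alpha^\vee\rangle\leq p$ for all positive roots $\alpha$. Then for every smooth $\G$-stable locally closed subscheme $X\subset\PP(V)$, the schemes $X^{\G}$ and $X^+$ are smooth and $\pi_X$ is a bundle of affine spaces. For the monoid of $2\times2$ matrices and every $p\geq5$, the bound $p$ cannot be replaced by $p+1$.
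\end{corollary}
\begin{proof}
A fixed $k$-point $x$ is a stable line $\theta\subset V$, and $T_xX\subset(V/\theta)\otimes\theta^{-1}$. Characters of $\G$ are orthogonal to the coroots, so the highest weights of the composition factors of $T_xX$ satisfy the same inequalities. For such a weight $\mu$ the module $\nabla(\mu)$ is simple~\cite[II.5.6]{Jantzen}. Hence a composition series of $T_xX$ is a good filtration, and Theorem~\ref{thm:smooth}(2) applies at every closed point of $X^{\G}$.

The fourfold of Example~\ref{ex:fourfold} is locally closed in the projective space of $k\oplus k^2\oplus(\Sym^pk^2\otimes\det^{-1})$. The dominant weights of this representation satisfy $\langle\mu+\rho,\alpha^\vee\rangle\leq p+1$, which proves the last claim.
\end{proof}

\end{document}
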